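\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[Prescribed $L_p$ quotient curvature problem]{Prescribed $L_p$ quotient curvature problem for $p>1-k+l$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed convex hypersurfaces in $\R^{n+1}$ satisfying $H_k/H_l=f(\nu)\langle X,\nu\rangle^{1-p}$, where $0\le l<k<n$. We prove a priori estimates for origin-symmetric solutions when $1-k+l<p<1$, and show that they fail at $p=1-k+l$. For $l=0$ this gives a smooth strictly convex solution for every even $f$ and every $p>1-k$, extending the known range $p\ge1$. For $l>0$ and $p>1-k+l$ we obtain, with no convexity condition on $f$, a convex solution which is smooth outside a closed set of zero area. For $p>1$ we also remove the evenness assumption, by allowing the origin to lie on the hypersurface.
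\end{abstract}
\maketitle

\section{Introduction}
Let $0\le l<k<n$ and $p\in\R$. The prescribed $L_p$ quotient curvature problem is the following question.

\medskip
\textit{For which positive smooth functions $f$ on $\Sn$ is there a closed convex hypersurface $\Sigma\subset\R^{n+1}$ with}
\begin{equation}\label{geo}
\frac{H_k(\kappa)}{H_l(\kappa)}=f(\nu)\langle X,\nu\rangle^{1-p}\ ?
\end{equation}

\noindent We write $X$, $\nu$ and $\kappa$ for the position vector, the outer normal and the principal curvatures, and $H_j$ for the normalized elementary symmetric functions. In terms of the support function $u$ and the round metric $\sigma$, the equation reads
\begin{equation}\label{supp}
\frac{H_{n-l}(A)}{H_{n-k}(A)}=\frac{u^{p-1}}{f},\qquad A=A[u]:=\n^2u+u\sigma .
\end{equation}
A \emph{classical solution} is a smooth solution with $u>0$ and $A>0$. When $p=k-l+1$ the equation is invariant under dilations, and solving it will always mean solving it for some positive constant multiple of $f$.

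For $k=n$, Equation \eqref{supp} is the $L_p$ Minkowski or $L_p$ Christoffel--Minkowski problem, see \cite{CW06,GX}. For $l=0$ and $k<n$, classical solutions were found by Guan--Guan \cite{GG} for $p=1$ and group invariant $f$, by Guan--Ren--Wang \cite{GRW} for $p>k+1$, and, for even $f$, by Lee \cite{Lee} for $p=k+1$ and by Hu--Ivaki \cite{HI} for $1<p<k+1$. The question for general $p$ is posed in \cite{HI}. For $l>0$, Guan--Ma--Zhou \cite{GMZ} treated $p=1$, and Mei--Wang--Weng \cite{MWW} proved the following.

\medskip
\noindent\textbf{Theorem A.} \textit{Let $p>1$, and suppose that
\begin{equation}\label{fconv}
A\big[f^{\frac1{p+k-l-1}}\big]\ge0 .
\end{equation}
If $p<k-l+1$, suppose also that $f$ is even. Then \eqref{supp} has a classical solution.}
\medskip

For $p\ge k-l+1$ they also obtain, for every $f$, a unique admissible solution, which need not be convex. Dual and capillary versions of these results, again with $p>1$, appear in \cite{CH,HI2}. For $1-k+l<p<1$ and constant $f$, classical solutions are known to be spheres \cite{GLM,CG,GLW}. We know of no earlier existence theorem for general even $f$ when $p<1$ and $k<n$.

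The obstacle for $p<1$ is the $C^0$ estimate. In \cite{HI,MWW} collapsing is excluded by a weighted gradient estimate, whose good term has the factor $p-1$. Our first result overcomes this. Throughout, $f$ is positive and smooth, and $G$ denotes a closed subgroup of $O(n+1)$ with no nonzero fixed vector. The main example is $G=\{\pm I\}$, which corresponds to even functions.

\begin{thm}\label{T1}
Let $1-k+l<p\le1$. Every $G$-invariant classical solution of \eqref{supp} satisfies
\[
u\ge C^{-1},\qquad \|u\|_{C^2(\Sn)}\le C,
\]
where $C$ depends only on $n,k,l,p$ and an upper bound for $\|\log f\|_{C^2}$.
\end{thm}

For $l>0$ and general $f$, one has to allow $\Sigma$ to have edges, see Theorem \ref{T4}(3). Without symmetry one also allows $0\in\Sigma$, as in the $L_p$ Minkowski problem \cite{CW06}.

\begin{defn}\label{gen}
Let $u\in C^1(\Sn)$ be the support function of a convex body $K$ which has interior points and contains the origin, and let $\Omega=\{u>0\}$. We call $u$ a \emph{generalized solution} of \eqref{supp} if $u\in C^{1,1}_{\rm loc}(\Omega)$ and there is an open set $\Omega_0\subset\Omega$ such that
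\begin{enumerate}
\item[(i)] on $\Omega_0$, $u$ is smooth, $A>0$, and \eqref{supp} holds;
\item[(ii)] almost everywhere on $\Omega\setminus\Omega_0$, $\det A=0$ and \eqref{supp} holds with $\ge$ in place of $=$.
\end{enumerate}
\end{defn}

In this situation $\Sigma=\partial K$ contains no segment. The map $X=\n u+ux$ sends $\Sn$ onto $\Sigma$, vanishes on $\{u=0\}$, and has Jacobian $\det A$. By the area formula, \emph{outside a closed set of zero area $\Sigma$ is smooth, has positive curvature and satisfies \eqref{geo}}. If $\Omega_0=\Omega$, this exceptional set is contained in $\{0\}$.

Let $G_0=O(n)\times O(1)$ be the symmetry group of a spheroid.

\begin{thm}\label{T2}
Let $1-k+l<p\le1$ and let $f$ be $G$-invariant. Then \eqref{supp} has a positive $G$-invariant generalized solution. It is classical if $l=0$. It is also classical if $G=G_0$ and \eqref{fconv} holds.
\end{thm}

For $p>1$ we need neither of the hypotheses on $f$ in Theorem A. The next result contains Theorem A.

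\begin{thm}\label{T3}
Let $p>1$. For every $f$, Equation \eqref{supp} has a generalized solution $u$ with the following properties.
\begin{enumerate}
\item If $l=0$, or if \eqref{fconv} holds, then $\Omega_0=\Omega$.
\item If $p\ge k-l+1$, then $u>0$.
\item If $f$ is $G$-invariant, then $u$ is $G$-invariant and positive.
\end{enumerate}
\end{thm}

Taking $l=0$, we answer the question of Hu--Ivaki for even data and $p>1-k$.

\begin{cor}
Let $1\le k<n$ and $p>1-k$. For every even $f$ there is a smooth, origin-symmetric, strictly convex hypersurface with $\langle X,\nu\rangle^{p-1}H_k(\kappa)=c f(\nu)$, where $c>0$ is a constant and $c=1$ if $p\neq k+1$.
\end{cor}

Our last result shows that Theorems \ref{T1} and \ref{T2} both fail at the endpoint. It also shows that, for $l>0$, the invariant solutions in Theorems \ref{T2} and \ref{T3} cannot always be classical.

\begin{thm}\label{T4}\
\begin{enumerate}
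\item Let $p=1-k+l$. There are even classical solutions $u_j$ with $\max u_j/\min u_j\to\infty$ whose data $f_j$ converge in $C^\infty$ to a positive function.
\item Let $p=1-k+l$ and $f=\exp(n(k-l)x_{n+1}^2)$. Then there is no $G_0$-invariant generalized solution.
\item Let $l\ge1$, $p\in\R$ and $f=\exp(-Mx_{n+1}^2)$, with $M$ large in terms of $n,k,l,p$. Then there is no $G_0$-invariant classical solution.
\end{enumerate}
\end{thm}

Two questions remain open. For $l>0$ and $p<1$, we do not know whether \eqref{fconv} yields a classical solution for every even $f$. At the endpoint, Theorem \ref{T4}(2) does not exclude solutions with less symmetry than $f$.

The proof of Theorem \ref{T1} starts from the function $ur_1-\frac\beta2|X|^2$, where $r_1$ is the largest principal radius. Brendle--Choi--Daskalopoulos \cite{BCD} and the authors of \cite{GLM,CG,GLW} used it to prove rigidity for constant $f$. We replace the weight $u$ by $u+v$, where $v$ is the support function of a sum of balls of different dimensions, adapted to the John ellipsoid of $K$. The maximum principle then gives an inequality between the semi-axes of this ellipsoid. Two further inequalities come from convex geometry, and the three together rule out collapsing.

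\medskip
\textbf{Organization.} Section \ref{S2} introduces an approximating operator and the tools common to all cases. Theorem \ref{T3} is proved in Section \ref{S3}, Theorems \ref{T1} and \ref{T2} in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}.

\section{Preliminaries}\label{S2}
Set
\[
a=n-l,\quad b=n-k,\quad d=k-l,\quad q=\frac{p-1}{d},\quad g=f^{1/d},\quad F=\Big(\frac{H_a}{H_b}\Big)^{1/d}.
\]
Then $1\le b<a\le n$, Equation \eqref{supp} becomes $F(A)=u^q/g$, and $p>1-k+l$ means $q>-1$. Unless stated otherwise, positive constants $c,C$ depend only on $n,k,l,p$ and a bound for $\|\log g\|_{C^2}$. The symbol $\asymp$ means comparability up to such constants.

\subsection{The approximating operator}
Let $r_1\ge\dots\ge r_n$ be the eigenvalues of $A$. For $A>0$ we have $H_j(A)\asymp r_1\cdots r_j$, so
\begin{equation}\label{size}
F(A)^d\asymp r_{b+1}\cdots r_a .
\end{equation}
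In particular, $F$ extends continuously to $\{A\ge0\}$. The set $\{0\le A\le C,\ F(A)\ge c\}$ is a compact subset of the G{\aa}rding cone $\Gamma_a$, in which $F$ is smooth, elliptic and concave. For $0\le\e<1$ and $A>0$, define
\[
F_\e=F^{1-\e}\Big(\frac{H_n}{H_{n-1}}\Big)^{\e},\qquad \al_i=\frac{\partial\log F_\e}{\partial r_i}.
\]

\begin{lem}
The function $F_\e$ is strictly increasing and homogeneous of degree one, with $F_\e(I)=1$. Both $F_\e(A)$ and $1/F_\e(A^{-1})$ are concave. For diagonal $A>0$ and any $B>0$,
\begin{gather}
(r_n/r_1)^\e F\le F_\e\le F,\qquad F_\e\le r_1^{1-\e}(nr_n)^\e,\label{comp}\\
\al_1\le\dots\le\al_n,\qquad \sum\al_ir_i=1,\qquad \sum\al_iB_{ii}\ge \frac{F_\e(B)}{F_\e(A)},\qquad \al_1r_1\le1-\frac1n.\label{alpha}
\end{gather}
\end{lem}
\begin{proof}
Both $F_\e$ and $1/F_\e(A^{-1})=(H_k/H_l)^{(1-\e)/d}H_1^\e$ are geometric means of concave functions. The inequalities \eqref{comp} follow from $r_n\le H_n/H_{n-1}\le F\le r_1$ (Newton--Maclaurin) and $H_n/H_{n-1}\le nr_n$. The first three assertions in \eqref{alpha} follow from symmetry, concavity and homogeneity. Finally, the numbers $r_i\partial_i\log H_j$ lie in $[0,1]$, have sum $j$, and are largest for $i=1$. So $1/n\le r_1\partial_1\log H_j\le1$ for $j\ge1$, which gives the last assertion.
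\end{proof}

We shall consider solutions, with $u>0$ and $A>0$, of
\begin{equation}\label{app}
F_\e(A)=\phi(x,u),\qquad \Psi:=\frac1\phi=\tau g u^{-q}+\eta u^{-2},
\end{equation}
where $\tau,\eta\ge0$ are constants, not both zero. The quantity $Q=u\phi_u/\phi$ lies between $q$ and $2$. The first and second derivatives of $\log\phi$ with respect to $(x,\log u)$ are bounded by $C$. Constants $c,C$ without subscripts do not depend on $\e,\tau,\eta$. We write $R=\max u=\max|X|$ and $m=\min u$.

At a given point we use an orthonormal frame in which $A$ is diagonal, and set $L=\sum\al_i\n_i\n_i$. Covariant derivatives of $\phi$ and $\Psi$ are those of the composite functions on $\Sn$. The tensor $A_{ijs}$ is totally symmetric and $A_{jjii}=A_{iijj}+r_j-r_i$. Hence
\begin{equation}\label{LX}
Lu=1-u\sum\al_i,\qquad \tfrac12\n_i|X|^2=r_iu_i,\qquad \tfrac12L|X|^2=\sum\al_ir_i^2-u+\langle\n u,\n\log\phi\rangle .
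\end{equation}

\subsection{The extreme principal radii}
Suppose that a symmetric tensor $N\ge0$ is diagonal at $x_0$, with $N_{11}(x_0)=0$. Then at $x_0$, for every $i$,
\begin{equation}\label{null}
N_{1ji}=0\ \text{ if }N_{jj}=0,\qquad N_{11ii}\ge2\sum_{N_{jj}>0}\frac{N_{1ji}^2}{N_{jj}}
\end{equation}
(cf.\ \cite[Lemma 5]{BCD}). Indeed, take a parallel frame along the geodesic in the direction $e_i$. The quadratic form $N'(0)$ vanishes on $\ker N(0)$, which is the first claim. The second follows by expanding $N(t)(e_1+t\xi,e_1+t\xi)\ge0$ to second order and minimizing in $\xi$.

\begin{lem}\label{top}
Let $u$ solve \eqref{app}, let $w>0$ be smooth near $x_0$, and let $\beta\ge0$. If $W=wr_1-\frac\beta2|X|^2$ has a local maximum at $x_0$, then at $x_0$
\begin{equation}\label{key}
\begin{split}
0\ge{}& w\Big(\frac{\phi_{11}}\phi-1\Big)+r_1\sum\al_iA[w]_{ii}-\frac\beta2L|X|^2\\
&-\frac2w\al_1r_1w_1(w_1-\beta u_1)+\frac2w\sum_{r_j<r_1}\al_jr_jw_j(w_j-\beta u_j).
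\end{split}
\end{equation}
\end{lem}
\begin{proof}
Define $\lambda$ by $w\lambda=W(x_0)+\frac\beta2|X|^2$. Then $\lambda\ge r_1$ near $x_0$, with equality at $x_0$, where
\begin{equation}\label{lam}
w\lambda_i=\beta r_iu_i-r_1w_i,\qquad 0=wL\lambda+r_1Lw+2\sum\al_iw_i\lambda_i-\frac\beta2L|X|^2 .
\end{equation}
Let $J=\{j:r_j<r_1\}$ and apply \eqref{null} to $\lambda\sigma-A$. We find that $\lambda_j=A_{11j}=A_{1j1}$, that $\lambda_j=0$ for $j\notin J\cup\{1\}$, and that
\[
L\lambda\ge\sum_i\al_iA_{11ii}+2\al_1\sum_{j\in J}\frac{\lambda_j^2}{r_1-r_j}.
\]
Now differentiate \eqref{app} twice. Concavity and the formula for the second derivative of a symmetric function of a matrix \cite{And} give
\[
\sum_i\al_iA_{ii11}\ge\frac{\phi_{11}}\phi+2\sum_{j\in J}\frac{\al_j-\al_1}{r_1-r_j}\lambda_j^2 .
\]
After commuting derivatives, we obtain
\[
L\lambda\ge\frac{\phi_{11}}\phi-1+r_1\sum\al_i+2\sum_{j\in J}\frac{\al_j\lambda_j^2}{r_1-r_j}.
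\]
Since $-w\lambda_j=(r_1-r_j)w_j+r_j(w_j-\beta u_j)$, we have for $j\in J$
\[
\lambda_j\Big(w_j+\frac{w\lambda_j}{r_1-r_j}\Big)=\frac{r_jw_j(w_j-\beta u_j)}w+\frac{r_j^2(w_j-\beta u_j)^2}{w(r_1-r_j)} .
\]
Also $w\lambda_1=-r_1(w_1-\beta u_1)$. Substitution in \eqref{lam} yields \eqref{key}.
\end{proof}

\begin{cor}\label{pog}
If $q>-1$, every solution of \eqref{app} satisfies $ur_1\le CR^2$.
\end{cor}
\begin{proof}
Take $w=u$ and $\beta=0$. We have $\phi_{11}/\phi\ge(\log\phi)_{11}\ge Qr_1/u-C|X|^2/u^2$. So at a maximum of $ur_1$, \eqref{key} gives $(1+Q)r_1\le C|X|^2/u$.
\end{proof}

The next lemma is the computation behind the constant rank theorem \cite{BG}, in the viscosity form of \cite{BIS}.

\begin{lem}\label{bottom}
Let $u$ solve \eqref{app} near $x_0$, and let $\lambda\le r_n$ be smooth, with equality at $x_0$. Then at $x_0$
\[
L\lambda\le-\frac{A[\Psi]_{nn}}\Psi+r_n\sum\al_i+C_*|\n\lambda|,
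\]
where $C_*$ depends only on $n$ and on bounds for $|\n A|$ and $F_\e|D^2(1/F_\e)|$ at $x_0$.
\end{lem}
\begin{proof}
Let $Z=1/F_\e$, $B=\n_nA$ and $J=\{j:r_j>r_n\}$. Let $B'$ agree with $B$ on $J\times J$ and vanish elsewhere. By \eqref{null} for $A-\lambda\sigma$, we have $B_{ij}=\lambda_i\delta_{jn}$ for $j\notin J$. Thus $|B-B'|\le2|\n\lambda|$. Differentiating $Z(A)=\Psi$ twice and using \eqref{null} again,
\[
L\lambda\le-\frac{\Psi_{nn}}\Psi-1+r_n\sum\al_i+\frac{D^2Z(B,B)}\Psi-2\sum_{i,j\in J}\frac{\al_iB_{ij}^2}{r_j}.
\]
The concavity of $A\mapsto Z(A^{-1})$ gives $D^2Z(B',B')\le2\Psi\sum_{i,j\in J}\al_iB_{ij}^2/r_j$, and the lemma follows.
\end{proof}

\subsection{A geometric lemma}
The following is a version, without symmetry, of a lemma of Guan \cite{G}.

\begin{lem}\label{width}
Let $u>0$ be a smooth support function, let $\omega=\min_x(u(x)+u(-x))$, and let $0<\theta<1$. Then $\max|X|u^{-\theta}\ge c(\theta)R\omega^{-\theta}$.
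\end{lem}
\begin{proof}
Call the maximum $\Lambda$. Since $\Lambda\ge R^{1-\theta}$, we may assume $R>2\omega$. Choose a point $Y$ of the body with $|Y|=R$, and a direction $x_0$ realizing $\omega$ with $\langle x_0,Y\rangle\ge0$. Move from $x_0$ towards $Y/R$. Within distance $\arcsin(2\omega/R)\le\pi\omega/R$ we reach a point $x$ with $u(x)\ge\langle x,Y\rangle\ge2\omega$. As $u(x_0)\le\omega$ and $|\n u^{1-\theta}|\le\Lambda$, we get $(2^{1-\theta}-1)\omega^{1-\theta}\le\pi\Lambda\omega/R$.
\end{proof}

\subsection{Solving the approximating equation and passing to the limit}
As in \cite{GG,HI}, we use an auxiliary equation to set up a degree. Let $\mathcal B=C^{2,1/2}(\Sn)$.

\begin{lem}\label{solve}
Let $\e>0$. For each positive $h\in\mathcal B$, the equation $F_\e(A[w])=w^2/h$ has a unique solution $w=T_\e(h)$ with $w>0$ and $A[w]>0$. It satisfies $\min h\le w\le\max h$. The map $T_\e$ is $C^1$, and sends sets on which $\|\log h\|_{\mathcal B}$ is bounded to bounded subsets of $C^{4,1/2}$.
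\end{lem}
\begin{proof}
We have $w\le h$ at a maximum of $w$, and $w\ge h$ at a minimum. Corollary \ref{pog}, with $q=2$ and $g=h$, bounds $r_1$. Then \eqref{comp} bounds $r_n$ from below, and the Evans--Krylov and Schauder estimates apply. If $w,\tilde w$ are solutions and $\mu=\max w/\tilde w$, then $A[w]\le\mu A[\tilde w]$ at the maximum point, so $\mu^2\le\mu$. This proves uniqueness. The linearized operator maps the positive function $w$ to $-w^2/h<0$, so it is invertible. The continuity method along $h^t$, $0\le t\le1$, and the implicit function theorem finish the proof.
\end{proof}

By uniqueness, $T_\e(h)$ has all the symmetries of $h$.

\begin{lem}\label{limit}
Let $u_j$ solve \eqref{app} with $\e_j,\eta_j\to0$ and $\tau_j\to\tau>0$, where $q>-1$. Suppose that $u_j\to u$ uniformly, and let $\Omega=\{u>0\}$. Then $u\in C^{1,1}_{\rm loc}(\Omega)$, and {\rm(i)} and {\rm(ii)} of Definition \ref{gen} hold with $\tau g$ in place of $g$. If $l=0$, then $\Omega_0=\Omega$.
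\end{lem}
\begin{proof}
On compact subsets of $\Omega$, Corollary \ref{pog} bounds $A[u_j]$ from above, and \eqref{comp} bounds $F(A[u_j])$ from below. If $l=0$, then \eqref{size} bounds $r_n$ from below, and we conclude by the Evans--Krylov theorem.

In general, let $\phi=u^q/(\tau g)$ and let $A^+$ be the positive part of $A$. We claim that $u$ is a viscosity solution in $\Omega$ of the degenerate elliptic equation
\begin{equation}\label{visc}
\min\{F(A^+)-\phi,\ r_n(A)\}=0 .
\end{equation}
If $\psi$ touches $u$ strictly from above at $x$, then $0<A[u_j]\le A[\psi]+o(1)$ at points $x_j\to x$. Since $F_\e\le F$, we get $A[\psi]\ge0$ and $F(A[\psi])\ge\phi$ at $x$. If $\psi$ touches strictly from below and $A[\psi]>0$, we get $F(A[\psi])\le\phi$ in the same way, because $F_\e\to F$ locally uniformly on $\{A>0\}$. This proves the claim.

At almost every $x_0\in\Omega$, $u$ has a second order Taylor polynomial $P$ in normal coordinates, and \eqref{visc} holds there pointwise. It remains to show that $u$ is smooth near $x_0$ if $A(x_0)>0$. As in \cite{ASS}, we use Savin's theorem \cite{Sav}, which states the following. Let $\mathcal F(D^2v,Dv,v,y)$ be degenerate elliptic, with $\mathcal F(0,0,0,y)=0$, and let it be $C^2$ and uniformly elliptic in a neighborhood of $\{(0,0,0,y)\}$. If a viscosity solution in $B_1$ has small enough supremum norm, in terms of these data, then it has small $C^{2,1/2}$ norm in $B_{1/2}$.

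Near the $2$-jet of $P$, Equation \eqref{visc} coincides with the smooth elliptic equation $F(A)=\phi$. For a function $\psi$, put $\psi^{(\delta)}(y)=\delta^{-2}\psi(\delta y)$. Apply the implicit function theorem to the rescaled Dirichlet problem with boundary data $P$. For small $\delta$ it gives a smooth solution $u_\delta$ of $F(A)=\phi$ in $B_\delta$, with $(u_\delta-P)^{(\delta)}\to0$ in $C^4(\overline{B_1})$. Then $(u-u_\delta)^{(\delta)}\to0$ uniformly, and this function solves an equation satisfying Savin's hypotheses uniformly in $\delta$. Hence $u$ is $C^{2,1/2}$ near $x_0$, with $A>0$, and so it is smooth there.
\end{proof}

If $q\ne1$, a dilation of $u$ replaces $\tau$ by $1$.

\section{Case $p>1$}\label{S3}
In this section $q>0$.

\subsection{A priori estimates}
We first check that the gradient estimates of \cite{HI,MWW} hold uniformly for \eqref{app}.

\begin{lem}\label{grad}
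Let $\theta=q/2$ if $q<1$, and $\theta=1$ if $q\ge1$. Every solution of \eqref{app} satisfies $|X|\le CR^{1-\theta}u^\theta$, and its convex body contains a ball of radius $cR$.
\end{lem}
\begin{proof}
For the first claim, it suffices to show that $|\n u|\le Cu$ at a maximum of $|X|u^{-\theta}$. If $\n u\ne0$ there, then $\n u$ is an eigenvector of $A$, say in the direction $e_j$, and $r_j=\theta|X|^2/u$. By \eqref{LX}, the inequality $|X|^2L\log(|X|u^{-\theta})\le0$ gives
\[
0\ge\sum\al_i(r_i^2+\theta|X|^2)-(1+\theta)u+(Q-\theta)\frac{|\n u|^2}u-C|\n u|+\theta(1-2\theta)\al_j\frac{|X|^2|\n u|^2}{u^2}.
\]
If $q<1$, then $Q-\theta\ge q/2$ and $1-2\theta>0$, so $|\n u|\le Cu$.

If $q\ge1$, then $Q\ge1$. Write $2u=2u\sum\al_ir_i$. The terms containing $\al_j$ cancel, and we are left with
\[
\sum_{i\ne j}\al_i\big((r_i-u)^2+|\n u|^2\big)\le C|\n u| .
\]
If $j\ne n$, then $\al_n\ge1/(n\phi)$ gives $|\n u|\le C\phi$. If $j=n$, then $|X|^2/u=r_n\le\phi$. So it suffices to show $\phi\le Cu$. Let $x_1$ be a maximum point of $u$, so that $\phi(x_1,R)\le R$. Since $Q\ge1$,
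\[
\phi(x,u)/u\le\phi(x,R)/R\le C\phi(x_1,R)/R\le C .
\]

Finally, Lemma \ref{width} with the exponent $\min\{\theta,1/2\}$ gives $\omega\ge cR$. John's theorem then provides the ball.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\emph{Step 1: approximate solutions.} We work in the subspace of $\mathcal B$ consisting of functions with all the symmetries of $f$. Let $\bar u$ be the mean value of $u$. For a nonnegative support function, $cR\le\bar u\le R$. Fix $\e,\eta\in(0,1)$ and consider the compact homotopy
\[
\mathcal T_t(u)=T_\e\big(tg\,(u/\bar u)^{2-q}+\eta\big),\qquad0\le t\le1 .
\]
A fixed point solves \eqref{app} with $\tau=t\bar u^{q-2}$. It satisfies $u\ge\eta$, and evaluation at a maximum gives $R\le\max g\cdot(R/\bar u)^{2-q}+1\le C$. Corollary \ref{pog}, \eqref{comp} and the Evans--Krylov and Schauder estimates give $\|u\|_{\mathcal B}<C_{\e,\eta}$. Since $\mathcal T_0$ is the constant map $\eta$, the Leray--Schauder degree of $I-\mathcal T_t$ on $\{u>\eta/2,\ \|u\|_{\mathcal B}<C_{\e,\eta}\}$ is one. Let $u_{\e,\eta}$ be a fixed point of $\mathcal T_1$.

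\emph{Step 2: the limit.} At a contact point of a largest inscribed ball, $A[u_{\e,\eta}]\ge cR\sigma$ by Lemma \ref{grad}. Thus $cR\le\phi\le\bar u^{2-q}R^q/g\le CR^2$ there, and so $R\asymp1$ and $\tau\asymp1$. Along a subsequence of any sequence $\e,\eta\to0$, the functions $u_{\e,\eta}$ therefore converge uniformly to the support function $u\ge0$ of a body $K$ with interior points.

The bound $|\n u|\le Cu^\theta$ passes to the limit, so $u$ is differentiable at its zeros. By Lemma \ref{limit}, $u$ is differentiable everywhere, hence $C^1$, and is a generalized solution after a dilation. If $q\ge1$, then $|\n\log u_{\e,\eta}|\le C$, which gives (2). If $f$ is $G$-invariant, then so is $K$. Its centroid is then the origin, which gives (3). For $l=0$, assertion (1) is part of Lemma \ref{limit}.

\emph{Step 3: regularity under \eqref{fconv}.} For a positive function $\gamma$ and $z=\log(u/\gamma)$, differentiation gives
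\[
\frac{A[\gamma^{1+q}u^{-q}]}{\gamma^{1+q}u^{-q}}=(1+q)\frac{A[\gamma]}\gamma-q\frac{A[u]}u+q(1+q)\,\n z\otimes\n z .
\]
Apply this with $\gamma=g^{1/(1+q)}$, for which $A[\gamma]\ge0$ by \eqref{fconv}. Apply it again with $(\gamma,q)$ replaced by $(1,2)$. We obtain
\begin{equation}\label{Psi}
A[\Psi]_{nn}\ge3\eta u^{-2}-C\Psi r_n/u .
\end{equation}
For fixed $\eta$, the matrices $A[u_{\e,\eta}]$ stay in a compact subset of $\Gamma_a$ independent of $\e$. The factor $(H_n/H_{n-1})^\e$ contributes at most $\e$ to $r_n\sum\al_i$, by homogeneity. Hence $r_n\sum\al_i\le C_\eta r_n+\e$. At a minimum of $r_n$, Lemma \ref{bottom} with constant $\lambda$ and \eqref{Psi} give $c_\eta\le C_\eta r_n+\e$.

We may therefore first let $\e\to0$, and obtain a smooth solution of \eqref{app} with $\e=0$ and $A>0$. Next let $\eta\to0$. Step 2 applies to the limit $u$. Locally in $\Omega$ the matrices $A$ stay in a compact subset of $\Gamma_a$. By the Evans--Krylov theorem, $u$ is smooth in $\Omega$, with $A\ge0$ and $F(A)=\phi$.

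The set $U=\{x\in\Omega:r_n>0\}$ is nonempty, since $\partial K$ has positive area. The set $\Omega$ is connected, since it is the union of the hemispheres $\{\langle x,Y\rangle>0\}$ over the connected set of interior points $Y\ne0$ of $K$. Suppose that $U\neq\Omega$. Then there is a small ball $D\subset U$, with $\overline D\subset\Omega$, whose boundary contains a zero $y$ of $r_n$. By Lemma \ref{bottom} and \eqref{Psi}, we have $Lr_n\le C_D(r_n+|\n r_n|)$ in $D$ in the viscosity sense, and $L$ is uniformly elliptic there. Comparison with Hopf's barrier gives $r_n\ge c_D\operatorname{dist}(\cdot,\partial D)$ in $D$. On the other hand, extend a null vector of $A(y)$ to a smooth unit field $\xi$. Then $A(\xi,\xi)$ is smooth, nonnegative and zero at $y$, so $r_n\le A(\xi,\xi)=O(|x-y|^2)$. This contradiction proves (1). \qed

\section{Case $1-k+l<p\le1$}\label{S4}
In this section $q=-s$ with $0\le s<1$, so that $p=1-ds$.

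\subsection{A priori estimates}
\begin{thm}\label{nc}
Let $u$ be a $G$-invariant solution of \eqref{app} with $\eta=0$. If $(R/m)^\e\le2$, then $R/m\le C$.
\end{thm}

We prove this through four lemmas, under the hypotheses of the theorem. After a dilation, $\tau=1$ and $\phi=u^{-s}/g$. Evaluating the equation at the extrema of $u$ gives
\begin{equation}\label{c0}
R\ge c,\qquad m\le C .
\end{equation}
The ellipsoid $E$ of largest volume in $K$ is $G$-invariant, so it is centered at the origin. By John's theorem, $E\subset K\subset(n+1)E$. Choose coordinates along its axes, with semi-axes $\rho_1\ge\dots\ge\rho_{n+1}$. Then
\[
u(x)\asymp\max_j\rho_j|x_j|,\qquad R\asymp\rho_1,\qquad m\asymp\omega\asymp\rho_{n+1},\qquad(\rho_1/\rho_{n+1})^\e\le C .
\]

The first lemma refines an inequality of Chou--Wang \cite{CW00}.

\begin{lem}\label{large}
There is $c_0=c_0(n)>0$ such that, if $R/m\ge1/c_0$, then at some point
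\[
r_1\ge c_0R^2/m\qquad\text{and}\qquad ur_1-\tfrac12|X|^2\ge c_0R^2 .
\]
\end{lem}
\begin{proof}
By Lemma \ref{width} with $\theta=1/2$, we can choose $c_0$ so that $\max|X|^2/u\ge4c_0R^2/m$. Let $P=(|X|^2+2c_0R^2)/u$. Wherever $\n u=0$, we have $P\le R+2c_0R^2/m\le3c_0R^2/m$. So $\n u\ne0$ at a maximum of $P$. There $2A\n u=P\n u$, hence $r_1\ge P/2$, and both inequalities follow.
\end{proof}

From now on we may assume $R/m\ge1/c_0$. The next lemma is the main step.

\begin{lem}\label{I}
If $0<s<1$, then $\rho_{b+2}\cdots\rho_{a+1}\le CR^{-ds}$.
\end{lem}
\begin{proof}
Set
\[
\delta=\frac{s(1-s)}{2n},\qquad\beta=1-s-\delta,\qquad\zeta=\frac{\delta}{1+12/c_0},\qquad v(x)=\frac\zeta n\sum_{j=2}^{n+1}\rho_j|P_jx|,
\]
where $P_j$ is the projection onto the first $j$ coordinates. Each $\rho_j|P_jx|$ is the support function of a $j$-dimensional ball contained in $E$. Therefore $0\le v\le\zeta u$ and $|\n v|\le\zeta R$.

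Let $w=u+v$, and let $x_0$ be a maximum point of $W=wr_1-\frac\beta2|X|^2$. Since $0<\beta<1$, Lemma \ref{large} gives, at $x_0$,
\begin{equation}\label{big}
2ur_1\ge W(x_0)\ge c_0R^2 .
\end{equation}

We check that $v$ is smooth near $x_0$. Extend an eigenvector for $r_1(x_0)$ to a smooth unit field $\xi$. The smooth function $(W(x_0)+\frac\beta2|X|^2)/A(\xi,\xi)-u$ touches $v$ from above at $x_0$. So the convex function $v$ is differentiable at $x_0$, and hence so is each summand. This means that $P_jx_0\ne0$ for all $j\ge2$.

The matrix $A[|P_jx|]$ is nonnegative and has $j-1$ eigenvalues equal to $1/|P_jx|\ge1$. So the $(j-1)$th largest eigenvalue of $A[v]$ is at least $\zeta\rho_j/n$. By \eqref{size} and \eqref{comp},
\begin{equation}\label{Fv}
F_\e(A[v])\ge\frac\zeta nF_\e(\rho_2,\dots,\rho_{n+1})\ge c\,(\rho_{b+2}\cdots\rho_{a+1})^{1/d}.
\end{equation}

We now estimate the terms of \eqref{key} at $x_0$. From $\phi=u^{-s}/g$, \eqref{alpha} and \eqref{LX},
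\begin{align*}
w\Big(\frac{\phi_{11}}\phi-1\Big)&\ge-s(1+\zeta)r_1+s(1+s)\frac{u_1^2}u-CR,\\
r_1\sum\al_iA[w]_{ii}&\ge r_1+r_1\frac{F_\e(A[v])}\phi,\\
-\frac\beta2L|X|^2&\ge-\beta r_1+\beta s\frac{u_1^2}u-CR .
\end{align*}
Moreover, $|w_i(w_i-\beta u_i)-(1-\beta)u_i^2|\le3\zeta R^2$ for each $i$. By \eqref{alpha}, the second line of \eqref{key} is therefore at least
\[
-2\Big(1-\frac1n\Big)(s+\delta)\frac{u_1^2}u-\frac{6\zeta R^2}u .
\]
The total coefficient of $u_1^2/u$ is
\[
s(2-\delta)-2\Big(1-\frac1n\Big)(s+\delta)\ge\frac{2s}n-3\delta\ge0 .
\]
Also $6\zeta R^2/u\le12\zeta r_1/c_0$ by \eqref{big}. Adding up, we obtain
\[
0\ge\Big(\delta-\zeta-\frac{12\zeta}{c_0}\Big)r_1+r_1\frac{F_\e(A[v])}\phi-CR .
\]
The first term vanishes by the choice of $\zeta$. Using \eqref{big} and $s<1$,
\[
F_\e(A[v])\le\frac{CR\phi}{r_1}\le\frac{Cu^{1-s}}R\le CR^{-s}.
\]
Together with \eqref{Fv}, this proves the lemma.
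\end{proof}

\begin{lem}\label{II}
We have $(\rho_{b+1}\cdots\rho_a)^2\le C\rho_{n+1}^{d(1-s)}$.
\end{lem}
\begin{proof}
Extend $u$ to $\R^{n+1}$ with homogeneity one, and let $h(y)=u(y,1)$ for $y\in\R^n$. Put $B=\operatorname{diag}(\rho_1,\dots,\rho_n)$ and $t=(n+1)\rho_{n+1}$. Then $h(y)\ge|By|$ and $h(0)\le t$. On the boundary of $\{|By|\le3t\}$, the function $h-|By|^2/(9t)$ is at least $2t$. So it has an interior minimum $y_0$, where $D^2h\ge2B^2/(9t)$.

The matrix $D^2h(y_0)$ is a principal submatrix of $D^2u(y_0,1)$. The eigenvalues of the latter are $0$ and $r_j/|(y_0,1)|$, with $r_j$ taken in the direction of $(y_0,1)$. By interlacing, $r_j\ge c\rho_j^2/\rho_{n+1}$ for $1\le j\le n$. At this point \eqref{size} and \eqref{comp} give
\[
c\,(\rho_{b+1}\cdots\rho_a)^{2/d}/\rho_{n+1}\le F_\e(A)=\phi\le C\rho_{n+1}^{-s}.\qedhere
\]
\end{proof}

Define
\[
V=\rho_{b+1}\cdots\rho_{a+1},\qquad\chi(t)=t^p\prod_{j=b+1}^a\min\Big\{1,\frac t{\rho_j}\Big\},
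\]
and let $\mathcal D$ be the set of numbers $2^{-i}\rho_{b+1}$, $i=0,1,2,\dots$, which are at least $\rho_{a+1}$.

\begin{lem}\label{III}
We have $\sum_{t\in\mathcal D}\chi(t)\le CV$.
\end{lem}
\begin{proof}
Let $K'$ be the projection of $K$ onto the last $k+1$ coordinates $x_{b+1},\dots,x_{n+1}$. Its support function is the restriction of $u$ to the corresponding great sphere $\mathbb S^k$. Its matrix of radii $A'$ is the restriction of $A$ to $T\mathbb S^k$. By interlacing, the $j$th largest eigenvalue of $A'$ is at least $r_{b+j}$. Hence
\[
H_d(A')\ge c\,r_{b+1}\cdots r_a\ge cF_\e(A)^d\ge cu^{-ds}.
\]
The integral of $uH_d(A')$ is a constant multiple of the $(d+1)$th intrinsic volume of $K'$, which is monotone under inclusion \cite{Sch}. Since $K'$ lies in a box with sides $2(n+1)\rho_j$, $j>b$, we obtain
\[
\int_{\mathbb S^k}u^p\le C\int_{\mathbb S^k}uH_d(A')\le CV .
\]
For $t\in\mathcal D$, let $U_t\subset\mathbb S^k$ be defined by
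\[
\frac t{4n\rho_{b+1}}<x_{b+1}\le\frac t{2n\rho_{b+1}},\qquad|x_j|\le\frac1{2n}\min\Big\{1,\frac t{\rho_j}\Big\}\quad(b+1<j\le n).
\]
These sets are disjoint. As $t\ge\rho_j$ for $j>a$, we have $u\asymp t$ on $U_t$ and $|U_t|\ge c\,t^{-p}\chi(t)$. Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nc}}]
If $s=0$, take $w=1$ and $\beta=0$ in Lemma \ref{top}. At a maximum of $r_1$ we get
\begin{equation}\label{s0}
r_1/\phi\le r_1\sum\al_i\le1-\phi_{11}/\phi .
\end{equation}
Thus $r_1\le C$, and Lemma \ref{large} and \eqref{c0} give $R/m\le C$.

Now let $0<s<1$. By Lemmas \ref{III} and \ref{I},
\[
\rho_{b+1}^{1-ds}=\chi(\rho_{b+1})\le CV\le C\rho_{b+1}R^{-ds}\le C\rho_{b+1}^{1-ds}.
\]
Hence $\rho_{b+1}\asymp R$ and $\chi(\rho_{b+1})\asymp V$. By Lemma \ref{II} and $\rho_{n+1}\le\rho_{a+1}$,
\[
\chi(\rho_{a+1})=\frac{\rho_{a+1}^{1+d(1-s)}}{\rho_{b+1}\cdots\rho_a}\ge cV .
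\]
Since $\log\chi$ is a concave function of $\log t$, it follows that $\chi\ge cV$ on all of $[\rho_{a+1},\rho_{b+1}]$. Lemma \ref{III} now bounds the number of elements of $\mathcal D$, so $\rho_{a+1}\asymp R$. Lemma \ref{I} then gives $R^d\le CR^{-ds}$. With \eqref{c0}, this means $R\asymp1$. Finally, Lemma \ref{II} gives $\rho_{n+1}\ge c$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Theorem \ref{nc} with $\e=0$, together with \eqref{c0}, gives $u\asymp1$. We have $|\n u|\le R$, and Corollary \ref{pog} bounds $A$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{S42}
\emph{Step 1: existence.} In the $G$-invariant subspace of $\mathcal B$, consider
\[
\mathcal T_t(u)=T_\e\big(g^t(u/\bar u)^{2+s}\big),\qquad0\le t\le1 .
\]
A fixed point solves \eqref{app} with $\eta=0$, $\tau=\bar u^{-2-s}$, and $g^t$ in place of $g$. If $(R/m)^\e\le2$, then Theorem \ref{nc} and the bounds in Lemma \ref{solve} give $C_1^{-1}<u<C_1$, with $C_1$ independent of $\e$ and $t$. Take any $\e\in(0,1)$ with $C_1^{2\e}\le2$, and let
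\[
\mathcal O=\{u:\ C_1^{-1}<u<C_1,\ \|u\|_{\mathcal B}<C_\e\}.
\]
Every $u\in\overline{\mathcal O}$ satisfies $(R/m)^\e\le2$. By Corollary \ref{pog}, \eqref{comp} and the Evans--Krylov and Schauder estimates, there is no fixed point on $\partial\mathcal O$ if $C_\e$ is large.

We claim that every fixed point of $\mathcal T_0$ describes a sphere. If $s=0$, then $\phi$ is constant, and \eqref{s0} gives $r_1\le F_\e(A)$ everywhere. So every point is umbilic. If $s>0$, a dilate of the hypersurface satisfies $F_*(\kappa)^{1/s}=\langle X,\nu\rangle$, where $F_*(\kappa)=1/F_\e(\kappa^{-1})$. Gao--Li--Wang \cite[Theorem 1.5]{GLW} proved that a closed strictly convex solution of such an equation is a sphere, provided that $1/s>1$, that $F_*$ is smooth, positive, symmetric, strictly increasing and homogeneous of degree one, and that $1/F_*(\kappa^{-1})$ is concave. These conditions hold here, and the claim follows.

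By invariance the sphere is centered at the origin, so $u=1$ is the only fixed point of $\mathcal T_0$. The derivative of $\mathcal T_0$ there is
\[
\psi\mapsto(2+s)(1-\Delta/n)^{-1}(\psi-\bar\psi).
\]
There is no nonzero $G$-invariant spherical harmonic of degree one. So the eigenvalues of this map are at most $(2+s)/(3+2/n)<1$, and the degree of $I-\mathcal T_t$ on $\mathcal O$ is one. Hence $\mathcal T_1$ has a fixed point in $\mathcal O$. Let $\e\to0$ along a subsequence. Lemma \ref{limit} and a dilation give a positive $G$-invariant generalized solution, which is classical if $l=0$.

\emph{Step 2: rotational symmetry.} Let $u$ be a $G_0$-invariant generalized solution, for the moment with any $q\in\R$. Then $u>0$ and $u\in C^{1,1}(\Sn)$. Write $x_{n+1}=\sin\vt$, with $0\le\vt<\pi/2$. The eigenvalues of $A$ are $r=u-u'\tan\vt$, with multiplicity $n-1$, and $u''+u$. By \eqref{size} we have $u^q/g\le F(A)\le Cr$, so $r$ lies between two positive constants. Put $t=(u''+u)/r$, a bounded nonnegative function. Then
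\[
F(A)=r\Phi(t),\qquad\Phi(t)=\Big(\frac{l+at}{k+bt}\Big)^{1/d},\qquad\frac{\Phi'}\Phi=\frac n{(l+at)(k+bt)},
\]
and $\Phi(0)<\Phi(1)=1<\Phi(\infty)\le n$. Definition \ref{gen} gives, almost everywhere,
\begin{equation}\label{ode}
\Phi(t)=\max\{\Phi(0),1/N\},\qquad N=gu^{-q}r .
\end{equation}
So $t$ has a locally Lipschitz representative on $[0,\pi/2)$. Differentiating $r$, we find
\begin{equation}\label{r}
(\log r)'=(1-t)\tan\vt,\qquad\text{and hence}\qquad\limsup_{\vt\to\pi/2}t\ge1,
\end{equation}
because $r$ is bounded.

Now let $q=-s$ and $l\ge1$, and assume \eqref{fconv}. With $\gamma=g^{1/(1-s)}$,
\[
N=\Big(\frac\gamma{\cos\vt}\Big)^{1-s}\Big(\frac u{\cos\vt}\Big)^s\,r\cos\vt .
\]
Both $\gamma/\cos\vt$ and $u/\cos\vt$ are even convex functions of $\tan\vt$, so they are nondecreasing for $\vt\ge0$. Thus $(\log N)'\ge-t\tan\vt$. By \eqref{ode}, $t'\le C_It$ almost everywhere on each compact interval $I\subset[0,\pi/2)$. If $t$ vanished somewhere, it would vanish from there on, contrary to \eqref{r}. Hence $t>0$, and $F(A)=u^q/g$ holds almost everywhere, with $A$ in a compact subset of $\Gamma_a$. The regularity theory for concave uniformly elliptic equations shows that $u$ is smooth. At the poles $A=r\sigma>0$, so $u$ is classical. \qed

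\section{Sharpness}\label{S5}
We keep the notation of Step 2 in Section \ref{S42}.

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
(1) The spheroid with support function $u_j=(1+(j^2-1)x_{n+1}^2)^{1/2}$ has principal curvatures $u_j$, with multiplicity $n-1$, and $u_j^3/j^2$. It solves \eqref{geo} for $p=1-k+l$ with
\[
f_j=\frac{b+ku_j^2/j^2}{a+lu_j^2/j^2}\longrightarrow\frac{b+kx_{n+1}^2}{a+lx_{n+1}^2}>0\quad\text{in }C^\infty(\Sn),
\]
while $\max u_j/\min u_j=j$.

(2) Here $q=-1$, $g=e^{n\sin^2\vt}$ and $N=gur$. Suppose that a solution exists. Put $T=\tan\vt$ and
\[
S=(\log ur)'=u'/u+(1-t)T .
\]
Then $S$ is locally Lipschitz and $S(0)=0$. We show that $S\ge0$. On a compact subinterval of $[0,\pi/2)$, we let the constants in $O(\cdot)$ depend on $u$ and on the interval. We have $u''/u=tr/u-1$ and
\begin{equation}\label{ru}
0<\frac ru=1+(1-t)T^2-ST=\frac{1-t\sin^2\vt}{\cos^2\vt}-ST .
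\end{equation}
Therefore, almost everywhere,
\[
S'=\frac{u''}u-\Big(\frac{u'}u\Big)^2+(1-t)(1+T^2)-t'T=2t(1-t)T^2-t'T+O(|S|).
\]
Where $t>0$, differentiating \eqref{ode} gives
\[
-t'T=\frac{(l+at)(k+bt)}n\,(2n\sin^2\vt+ST)\ge2t^2\sin^2\vt-O(|S|).
\]
The resulting inequality also holds almost everywhere on $\{t=0\}$, where $t'=0$. Using \eqref{ru}, we obtain
\[
S'\ge2tT^2(1-t\sin^2\vt)-O(|S|)\ge-O(|S|).
\]
By Gronwall's inequality, $S\ge0$. Thus $ur\ge N(0)\ge1/\Phi(\infty)\ge1/n$. It follows that $1/N\le ne^{-n\sin^2\vt}<1/2$ near the pole. By \eqref{ode}, $\limsup_{\vt\to\pi/2}t<1$, which contradicts \eqref{r}.

(3) For a classical solution, $\Phi(0)\le1/N\le\Phi(\infty)$, and $\Phi(0)>0$ because $l\ge1$. The functions $r\cos\vt$ and $u/\sin\vt$ are nonincreasing, while $u/\cos\vt$ is nondecreasing. Hence
\[
\frac{\Phi(0)}{\Phi(\infty)}\le\frac{N(\pi/3)}{N(\pi/6)}\le3^{(1+|q|)/2}e^{-M/(2d)} .
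\]
This is false for large $M$. The argument is unchanged if $f$ is multiplied by a constant.
\end{proof}

\end{document}
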